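\documentclass[11pt]{amsart}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\C}{\mathcal C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\IR}{\mathbb R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\title{Topological classification of incomplete normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every infinite-dimensional separable normed space is strongly universal for its own $Z$-sets. Consequently, two separable normed $Z_\sigma$-spaces, or two $F_\sigma$ linear subspaces of separable Banach spaces, are homeomorphic if and only if each is homeomorphic to a closed subset of the other. Unlike in the complete case, Hilbert norms do not supply all the topological types: we construct an $F_\sigma$ linear subspace $E$ of a Banach space that is homeomorphic to no convex subset of a Hilbert space. Moreover, $E\times\IR$ admits no continuous injection into $E$.
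\end{abstract}
\maketitle

For complete spaces, the topology of convex sets is known. The work of Kadec \cite{Ka}, Toru\'nczyk \cite{To}, Dobrowolski and Toru\'nczyk \cite{DT}, and Banakh and Cauty \cite{BC} shows that a closed convex set in a Fr\'echet space is either locally compact or homeomorphic to a Hilbert space. The classification of incomplete spaces, in particular Borel ones, is the subject of the problem list \cite{DM} and the book \cite{BRZ}. In this paper we consider two basic questions about it. When are two incomplete normed spaces homeomorphic? Is every Borel normed space homeomorphic to a pre-Hilbert space? Our answer to the first question is

\begin{theorem}\label{class}
For separable normed $Z_\sigma$-spaces $E,E'$ the following conditions are equivalent:
\begin{enumerate}
\item $E$ and $E'$ are homeomorphic;
\item each of them is homeomorphic to a closed subset of the other;
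\item each of them is a countable union of closed sets homeomorphic to closed subsets of the other.
\end{enumerate}
\end{theorem}

All linear spaces are real, and maps are continuous. A closed subset $A$ of a metric ANR $M$ is a {\em $Z$-set} if every map of a metrizable compactum into $M$ can be uniformly approximated by maps into $M\setminus A$. A {\em $Z_\sigma$-space} is a countable union of its $Z$-sets. Every non-barrelled separable normed space is a $Z_\sigma$-space, and so is every incomplete one that is $F_\sigma$ in its completion (see Section~\ref{s:class}). Together with Kadec's theorem this gives

\begin{theorem}\label{Fs}
Two $F_\sigma$ linear subspaces of separable Banach spaces are homeomorphic if and only if each is homeomorphic to a closed subset of the other.
\end{theorem}

Theorem~\ref{class} is proved with the help of absorbing sets. A {\em $Z$-embedding} is an embedding onto a $Z$-set. Two maps are {\em $\U$-near} if their values at each point lie in a common member of the cover $\U$. A space $M$ is {\em strongly $\C$-universal} if for every $C\in\C$, closed $B\subset C$ and open cover $\U$ of $M$, each map $f:C\to M$ such that $f|B$ is a $Z$-embedding is $\U$-near to a $Z$-embedding extending $f|B$. The following uniqueness theorem is from \cite{BM}.

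\begin{theorem}[Bestvina--Mogilski]\label{BM}
Let $\C$ be a class of separable metrizable spaces, stable under homeomorphisms, closed subspaces and unions of two closed subspaces. Any two homotopy dense subsets of $\ell_2$ that are strongly $\C$-universal and are countable unions of their $Z$-sets belonging to $\C$ are homeomorphic.
\end{theorem}

The difficulty in applying it is to verify strong universality. This has been done under additional hypotheses, such as a product structure \cite{CD} or total boundedness; the closest result known to us is Banakh's theorem on totally bounded convex sets \cite{Ba01}, see also \cite{BRZ}. We show that normed spaces need no such hypothesis. Let $\Z(E)$ be the class of spaces homeomorphic to $Z$-sets of $E$.

\begin{theorem}\label{SU}
Every infinite-dimensional separable normed space $E$ is strongly $\Z(E)$-universal.
\end{theorem}

We turn to the second question. Its answer is positive for $G_\delta$ subspaces of Banach spaces, which are closed, and for $\sigma$-compact spaces by Bessaga and Dobrowolski \cite{BD}. Marciszewski \cite{Ma} found a normed space homeomorphic to no convex subset of a Hilbert space, and van Mill \cite{vM} found a normed space $E$ not homeomorphic to $E\times\IR$, although of infinite dimension (see also \cite{Sk}). Their spaces are obtained by transfinite induction, and to our knowledge no Borel examples were known. Both phenomena occur in the lowest possible Borel class.

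\begin{theorem}\label{ex}
For every separable Banach space $X$ there is an infinite-dimensional $F_\sigma$ linear subspace $E$ of $X\times\ell_2$ such that
\begin{enumerate}
\item $E$ is homeomorphic to a convex subset of a Fr\'echet space $Y$ if and only if $X\times\ell_2$ is isomorphic to a linear subspace of $Y$;
\item there is no continuous injection $E\times\IR\to E$.
\end{enumerate}
\end{theorem}

For $X=\ell_1$ the space $E$ is homeomorphic to no convex subset of a reflexive Banach space. For $X=\ell_2$ it is a Borel pre-Hilbert space homeomorphic neither to $E\times\IR$ nor to any of its proper linear subspaces.

As in \cite{vM} and \cite{Ma}, we force maps to be scalar up to a finite-dimensional error and then use invariance of domain. Our source of rigidity is a Cook continuum; for its earlier use in linear spaces see Cauty \cite{Ca}. A Borel counterexample to Toru\'nczyk's Factor Theorem was given in \cite{DMa}.

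\section{Compressing $Z$-sets}

In this section and the next, $E$ is an infinite-dimensional separable normed space, $X$ is its completion, and $\Omega\subset X$ is open. We use the following standard facts \cite{BP,BRZ}. Compact subsets of $\Omega$ are $Z$-sets. Being a $Z$-set is a local property of a closed set. A closed subset of $\Omega$ that is a countable union of $Z$-sets is a $Z$-set.

Call a set {\em flat} if it lies in a finite-dimensional linear subspace of $E$. By partitions of unity, maps of compacta into $X$ can be approximated by maps with flat range. A closed subset of $\Omega$ is {\em slim} if each point of $\Omega$ has a neighborhood meeting it in a flat set.

A map $h$ between subsets of $X$ {\em preserves $E$} if $h(x)\in E\Leftrightarrow x\in E$. A homeomorphism $h$ of $X$ has {\em finite rank} if $h-\id$ has flat range. Such homeomorphisms form a group and preserve $E$. A set $A\subset\Omega$ is {\em $\U$-compressible} to $B$ if for every neighborhood $V$ of $B$ some $E$-preserving homeomorphism of $\Omega$, $\U$-near to $\id$, maps $A$ into $V$. The aim of this section is

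\begin{lemma}\label{compress}
For every open cover $\U$ of $\Omega$, each $Z$-set of $\Omega$ is $\U$-compressible to a slim set.
\end{lemma}

We shall decompose parts of $\Omega$ into small spheres, push the $Z$-set off their south poles, and slide it towards their north poles.

\begin{lemma}\label{push}
Let $A$ be a $Z$-set in $\Omega$ and $R$ a flat compact set whose open $\e$-neighborhood $O$ lies in $\Omega$. There is a finite rank homeomorphism $g$, equal to $\id$ outside $O$, such that $\|g-\id\|<\e$ and $g(R)\cap A=\emptyset$.
\end{lemma}

\begin{proof}
There are a finite-dimensional space $F$ with $R\subset F\subset E$ and a map $u:F\to F$ with $\|u\|\le\e/4$ and $x+u(x)\notin A$ for $x\in R$. Choose bounded operators $L:X\to E$ of finite-dimensional range and $M:X\to F$ with $M|F=0$ and $ML|F=\id$. Let $\psi:X\to[0,1]$ be $2/\e$-Lipschitz, equal to $1$ on the $\e/2$-neighborhood of $R$ and to $0$ outside $O$. Put
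$$g_1(x)=x+\delta\psi(x)Lx,\qquad g_2(y)=y+\psi(y)u(My/\delta).$$
For small $\delta>0$ the map $g_1-\id$ is a contraction, so $g_1$ is a homeomorphism. So is $g_2$, since $g_2^{-1}(z)$ is the fixed point of the $\frac12$-contraction $y\mapsto z-\psi(y)u(Mz/\delta)$. For small $\delta$ and all $x\in R$ we have $g_2g_1(x)=x+u(x)+\delta Lx\notin A$. Take $g=g_2g_1$.
\end{proof}

By the Kadec--Klee renorming theorem \cite[Ch.~VI]{BP}, we may assume that there are linearly independent functionals $f_i\in X^*$, $i\in\w$, of norm at most $1$ such that the pseudometrics
$$d_m(x,y)=\max\big\{\big|\|x\|-\|y\|\big|,\ |f_i(x-y)|:i<m\big\},\qquad m\ge1,$$
generate the topology of $X$.

\begin{lemma}\label{local}
Let $C\subset X$ be bounded, $m\ge1$, $\eta>0$, and $W(x)=\{y:d_m(x,y)<\eta\}$. Assume that $W=\bigcup_{x\in C}W(x)$ lies in $\Omega$. For every $Z$-set $A$ of $\Omega$ there are a $Z$-set $B$ of $\Omega$ and a finite-dimensional space $G\subset E$ such that
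\begin{enumerate}
\item $B\setminus W=A\setminus W$, $\;B\cap C\subset G$, and $B\cap W\subset G+\spa\big((A\cap W)\setminus C\big)$;
\item for every neighborhood $V$ of $B$ there is an $E$-preserving homeomorphism $h$ of $X$ such that $h(A)\subset V$ and, whenever $h(y)\ne y$, both points lie in one set $W(x)$, $x\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $C\ne\emptyset$. Let $a=(f_i)_{i<m}:X\to\IR^m$ and $\delta>0$. There is a map $c:\IR^m\to E$, sending bounded sets to flat sets, such that $ac=\id$ and $\|c(ax)\|\le\|x\|+\delta$ for all $x\in X$. Indeed, affine sections with this bound exist locally, and we glue them by a partition of unity. Put
$$\Phi(x)=\max\{\|x\|,\|c(ax)\|\}+\delta\|x-c(ax)\|.$$
Then $0\le\Phi(x)-\|x\|\le\delta(1+\delta+2\|x\|)$. Fix $\delta$ so that this difference is less than $\eta/8$ whenever $\|x\|\le\sup_C\|\cdot\|+\eta$.

For $z\in\IR^m$ the function $\rho_z(v)=\Phi(c(z)+v)-\|c(z)\|$ on $\ker a$ is convex and lies between $\delta\|v\|$ and $(1+\delta)\|v\|$. Hence it increases along rays with slope at least $\delta$. Therefore
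$$\Theta(c(z)+v)=\big(z,\rho_z(v)v/\|v\|\big),\qquad \Theta(c(z))=(z,0),$$
defines a homeomorphism $\Theta:X\to\IR^m\times\ker a$. It takes the fibers of $(\Phi,a)$, which we call {\em spheres}, to the sets $\{z\}\times\{v:\|v\|=r\}$, $r\ge0$.

The continuous function
$$\varphi(y)=\inf_{x\in C}\max\big\{\big|\Phi(y)-\|x\|\big|,\ \|ay-ax\|_\infty\big\}$$
is constant on spheres. The set $S=\{\varphi\le\eta/2\}$ is closed and bounded. By the choice of $\delta$, each sphere in $S$ lies within $d_m$-distance $3\eta/4$ of some $x\in C$, so its open $\eta/4$-neighborhood in the norm lies in $W(x)$. Let $\chi:X\to[0,1]$ be a continuous function of $\varphi$, equal to $1$ on $\{\varphi\le\eta/4\}$ and to $0$ outside $S$. Then $\chi=1$ on the $\eta/8$-neighborhood of $C$.

Fix a unit vector $e\in E\cap\ker a$. The sets of poles
$$P=S\cap\Theta^{-1}(\IR^m\times[0,\infty)e),\qquad R=S\cap\Theta^{-1}(\IR^m\times(-\infty,0]e)$$
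are compact and flat. Let $g$ be given by Lemma~\ref{push} for $R$ and $\e=\eta/8$. Then $A'=g^{-1}(A)$ is a $Z$-set missing $R$.

Write $v\in\ker a$ as $\xi e+w$, with $w$ in a fixed closed complement of $\IR e$. For $0\le t<1$ put
$$q_t(v)=(1-t)v+t\|w\|e,\qquad \sigma_t(v)=\|v\|\frac{q_t(v)}{\|q_t(v)\|},\qquad\sigma_t(0)=0,$$
and let $\sigma_1(v)=\|v\|e$. For $t<1$, $q_t$ is a positively homogeneous homeomorphism. So $\sigma_t$ is a norm-preserving homeomorphism, and $\sigma_t^{\pm1}(v)$ are continuous in $(t,v)$. For $t\in[0,1]$ define
$$H_t(y)=\Theta^{-1}\big(z,\sigma_{\min\{t,\chi(y)\}}(v)\big),\quad\text{where }(z,v)=\Theta(y).$$
Each $H_t$ maps every sphere into itself and is the identity outside $S$. For $t<1$ it is a homeomorphism, and it preserves $E$ because $H_t(y)\in(0,\infty)y+E$. The function $H_1$ restricts to a homeomorphism of $\Omega\cap\{\chi<1\}$ and maps $\{\chi=1\}$ into $P$.

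\begin{claim}\label{pole}
$\dist(H_t(y),P)\to0$ uniformly in $y\in A'$ as $\min\{t,\chi(y)\}\to1$.
\end{claim}

Indeed, the closed set $\Theta(A'\cap S)$ has a positive distance $r$ from the compact set $\Theta(R)$. If $(z,v)$ belongs to it and $\xi<0$, then $r\le\big\|v+\|v\|e\big\|\le2\|w\|$. By boundedness, $\xi\ge-M\|w\|$ on $\Theta(A'\cap S)$ for some constant $M$. Thus $q_t(v)=\xi_te+(1-t)w$ with $\xi_t\ge(t-M(1-t))\|w\|$. It follows that $\sigma_t(v)-\|v\|e\to0$ uniformly as $t\to1$. Since $\Theta(P)$ is compact, the claim follows.

Put $B=P\cup H_1(A')$. By Claim~\ref{pole} it is closed in $\Omega$. Being the union of a compact set and a $Z$-set of an open subset, it is a $Z$-set. Condition (1) holds for the span $G$ of $e$, $c(a(S))$ and the range of $g-\id$, because $H_1g^{-1}(y)\in\IR y+G$ for $y\in W$, and $\chi=1$ on $C\cup g^{-1}(C)$.

For (2), take $h=H_tg^{-1}$ with $t<1$ close to $1$. If $y\in A'$ and $\chi(y)\le t$, then $H_t(y)=H_1(y)\in B$. For the other $y\in A'$ we have $H_t(y)\in V$ by Claim~\ref{pole}. Finally, if $h(y)\ne y$, both points lie in the $\eta/4$-neighborhood of one sphere in $S$.
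\end{proof}

\begin{proof}[Proof of Lemma~\ref{compress}]
Let $\V$ be an open star-refinement of $\U$. Cover $\Omega$ by open $d_{k_i}$-balls with centers $x_i$ and radii $r_i$, $i\in\w$, whose doubles lie in members of $\V$. Put $u_{-1}=0$ and
$$u_n(x)=5^n\sum_{i\le n}\max\{0,r_i-d_{k_i}(x,x_i)\},\qquad C_n=\{u_{n-1}\le1\le u_n\}.$$
The sets $C_n$ are bounded and cover $\Omega$. Let $m_n=\max_{i\le n}k_i$. Choose a positive $\eta_n\le\min_{i\le n}r_i$ so that $u_{n-1}\le2$ and $u_n\ge\frac12$ on the $\eta_n$-neighborhood $W_n$ of $C_n$ with respect to $d_{m_n}$. Each $d_{m_n}$-ball of radius $\eta_n$ centered in $C_n$ lies in a member of $\V$. The family $(W_n)$ is locally finite in $\Omega$. As $u_{n+1}\ge5u_n$, we have $\overline W_n\cap\overline W_{n'}=\emptyset$ for $|n-n'|\ge2$.

Given a $Z$-set $A$, apply Lemma~\ref{local} in all the sets $W_n$ with $n$ even. They form a discrete family, so the resulting sets and homeomorphisms can be glued. We find that $A$ is $\V$-compressible to a $Z$-set $B$ with $B\cap C_n$ flat for even $n$. Applying the lemma to $B$ in the sets $W_n$ with $n$ odd, we find that $B$ is $\V$-compressible to a closed set $K$.

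For odd $n$ we have $W_n\setminus C_n\subset C_{n-1}\cup C_{n+1}$, so $K\cap W_n$ is flat. The rest of $K$ lies in the sets $B\cap C_n$ with $n$ even. Hence $K$ is slim. Given a neighborhood $V$ of $K$, first choose $h_2$ with $h_2(B)\subset V$, and then $h_1$ with $h_1(A)\subset h_2^{-1}(V)$. The composition $h_2h_1$ is $\U$-near to $\id$.
\end{proof}

\section{Approximation by $Z$-embeddings}

In this section we prove

\begin{lemma}\label{approx}
Let $A$ be a $Z$-set in $\Omega$, let $\U$ be an open cover of an open set $U\subset X$, and let $f:\Omega\to U$ be a map. Then $f|A$ is $\U$-near to an $E$-preserving $Z$-embedding $A\to U$.
\end{lemma}

We need a relative form of Klee's extension trick \cite{Kl}.

\begin{lemma}\label{Klee}
Let $\phi:K\to K'$ be a homeomorphism of flat compacta that is the identity on a neighborhood in $K$ of a closed set $K_0\subset K$. Then $\phi$ extends to a finite rank homeomorphism of $X$ that is the identity on a neighborhood of $K_0$ in $X$.
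\end{lemma}

\begin{proof}
Write $X=F\times F\times X_1$, where $F\times F$ is a finite-dimensional subspace of $E$ and the first factor contains $K\cup K'$. Extend $\phi$ and $\phi^{-1}$ to maps $\alpha,\beta:F\to F$ equal to $\id$ near $K_0$. Consider the homeomorphisms
$$S(x,y)=\big(x-\beta(y+\alpha(x)),\,y+\alpha(x)\big),\qquad S_0(x,y)=(-y,x+y)$$
of $F\times F$. They agree near $K_0\times\{0\}$, and $S(x,0)=S_0(\phi(x),0)$ for $x\in K$. Take $(S_0^{-1}S)\times\id$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{approx}]
Let $\V$ be an open star-refinement of $\U$. By Lemma~\ref{compress}, $A$ is $f^{-1}(\V)$-compressible to a slim set $K$. Note that $K$ is locally compact and that its compact subsets are flat.

Since $U$ is an $\ell_2$-manifold, $f|K$ is $\V$-near to a closed embedding $f_1:K\to U$, see \cite{To}. Take a positive continuous function $\e$ on $K$, vanishing at infinity, such that maps $\e$-close to $f_1$ have values in $U$ and are $\V$-near to $f|K$. Take a locally finite partition of unity $(\lambda_i)$ on $K$ with sufficiently small compact supports, and let $F_i$ be the span of the support of $\lambda_i$. Inductively choose injective linear maps $\alpha_i:F_i\times\IR\to E$ with linearly independent ranges such that $\|\alpha_i(x,1)-f_1(x)\|<\e(x)$ on the support of $\lambda_i$. The map
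$$\phi(x)=\sum_i\lambda_i(x)\alpha_i(x,1)$$
is injective, since $\phi(x)$ determines each $\lambda_i(x)(x,1)$. It is $\e$-close to $f_1$ and hence proper as a map into $U$. So it is a closed embedding, and it sends compacta to flat sets.

Write $K=\bigcup_nK_n$ with $K_n$ compact and contained in the interior of $K_{n+1}$ in $K$. There are finite rank homeomorphisms $g_n$ with $g_n=\phi$ on $K_{n+1}$ and $g_{n+1}=g_n$ near $K_n$ in $X$. For the inductive step, extend $g_n^{-1}\phi|K_{n+2}$ by Lemma~\ref{Klee} and compose with $g_n$.

Take a locally finite closed cover $(N_n)$ of $\Omega$ with $N_n\cap K\subset K_n$. Near a point $x\in K$ all the maps $g_n$ with $x\in N_n$ coincide. Hence the rule $g=g_n$ on $N_n$ defines an $E$-preserving local homeomorphism on a neighborhood of $K$. In the same way the maps $g_n^{-1}$ define a map $g'$ near the closed subset $\phi(K)$ of $U$, and $g'g=\id$ near $K$. Thus $g$ is an open embedding into $U$ of an open set $V_0$ with $K\subset V_0\subset\Omega$.

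Choose an open set $V$ with $K\subset V\subset V_0$ such that $g|V$ is $\V$-near to $f|V$ and the closure of $g(V)$ in $U$ lies in $g(V_0)$. Let $h$ be a homeomorphism compressing $A$ into $V$. Then $gh(A)$ is a $Z$-set in $g(V_0)$ and is closed in $U$. So $gh|A$ is the required embedding.
\end{proof}

\section{Proofs of Theorems~\ref{class}, \ref{Fs} and \ref{SU}}\label{s:class}

As a dense convex set, $E$ is homotopy dense in $X$, which is homeomorphic to $\ell_2$. Hence its $Z$-sets are strong $Z$-sets, and the following holds by \cite[\S1]{BM}. Suppose that $C$ is separable metrizable, $B\subset C$ is closed, and $f:C\to E$ is a map such that $f|B$ is a $Z$-embedding. After an arbitrarily small change of $f$ outside $B$, we have
\begin{equation}\label{strong}
f(C\setminus B)\cap f(B)=\emptyset,\qquad f(x_j)\to f(b)\ \Rightarrow\ x_j\to b\quad(b\in B).
\end{equation}

\begin{lemma}\label{rel}
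Let $C,B,f$ be as above, and assume that $C\setminus B$ is homeomorphic to a $Z$-set in an open subset $\Omega_0$ of $E$. For every open cover $\U$ of $E$, the map $f$ is $\U$-near to a $Z$-embedding extending $f|B$.
\end{lemma}

\begin{proof}
We may assume \eqref{strong}, and we identify $A=C\setminus B$ with a $Z$-set in $\Omega_0$. Cover $E\setminus f(B)$ by a family $\V$ of open balls $V\subset X$ of diameter at most $\frac12\dist(V,f(B))$ whose traces on $E$ refine $\U$. Let $U=\bigcup\V$.

By a partition of unity, approximate $f|A$ by a map $\Omega\to U$ defined on an open set $\Omega\subset X$ with $A\subset\Omega\cap E\subset\Omega_0$. The closure $\bar A$ of $A$ in $\Omega$ satisfies $\bar A\cap E=A$. It is a $Z$-set, since maps of compacta can be pushed first into $E$ and then off $A$. Lemma~\ref{approx} gives an $E$-preserving $Z$-embedding $\bar A\to U$ whose restriction $g$ to $A$ is $\V$-near to $f|A$. Then $g$ is a $Z$-embedding into $U\cap E=E\setminus f(B)$, and
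$$\|g(x)-f(x)\|\le\tfrac12\min\big\{\dist(f(x),f(B)),\ \dist(g(x),f(B))\big\}.$$
By this inequality and \eqref{strong}, $g\cup f|B$ is a closed embedding of $C$ into $E$. Its image is a $Z$-set, as maps of compacta can be pushed first off $f(B)$ and then off $g(A)$.
\end{proof}

If $C\in\Z(E)$, every open subset of $C$ is homeomorphic to a $Z$-set in an open subset of $E$. So Lemma~\ref{rel} proves Theorem~\ref{SU}. It also shows that $\Z(E)$ is stable under unions $C=B\cup B'$ of two closed subspaces: extend a $Z$-embedding of $B$ to a map $C\to E$ and apply the lemma.

\begin{proof}[Proof of Theorem~\ref{class}]
Only $(3)\Rightarrow(1)$ needs a proof. Both spaces are infinite-dimensional, since $\IR^n$ has no non-empty $Z$-sets. They are strongly universal for $\C=\Z(E)\cap\Z(E')$, and this class has the stability properties required in Theorem~\ref{BM}. Let $E=\bigcup A_n$ with $A_n$ closed, and let $e_n:A_n\to E'$ be closed embeddings. Write $E=\bigcup Z_i$ and $E'=\bigcup Z'_j$ as unions of $Z$-sets. The $Z$-sets $Z_i\cap e_n^{-1}(Z'_j)$ belong to $\C$ and cover $E$. The same argument applies to $E'$, and Theorem~\ref{BM} finishes the proof.
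\end{proof}

Suppose that $E$ lies in an $F_\sigma$ linear subspace $L\ne X$ of its completion. Maps of compacta can be pushed into a coset $x+E$ with $x\notin L$. So closed subsets of $X$ lying in $L$ are $Z$-sets, and their traces show that $E$ is a $Z_\sigma$-space. This applies to incomplete $F_\sigma$ spaces. It also applies to non-barrelled spaces, with $L$ the span of the closure of a barrel that is not a neighborhood of zero.

\begin{proof}[Proof of Theorem~\ref{Fs}]
Let each space embed as a closed set in the other. If both are incomplete, Theorem~\ref{class} applies. Otherwise both are completely metrizable, hence complete, and their topological dimensions agree. Apply Kadec's theorem if this dimension is infinite.
\end{proof}

\section{An $F_\sigma$-subspace with few maps}\label{s:con}

Let $X_0$ be an infinite-dimensional separable Banach space. Choose functionals $f_i$ of norm $1$ separating its points, and put $|x|=\sum_{i\ge1}2^{-i}|f_i(x)|\le\|x\|$. Let $N$ be the intersection of the closed unit ball with a countable dense $\mathbb Q$-linear subspace of $X_0$. Put $D=\spa N$ and $N_k=\{v\in N:|v|\le2^{-k}\}$.

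Let $H$ be the $\ell_2$-sum of a sequence of copies of $\ell_2$, and let $L=X_0\times H$ carry the sum norm. For $x\in X_0$ and $y=(y_k)_{k\ge1}\in H$ put
$$|(x,y)|=|x|+\|y\|,\qquad\|(x,y)\|_*=\|x\|+\sup_k2^k\|y_k\|.$$
Then $|\cdot|\le\|\cdot\|\le\|\cdot\|_*$. Let $L_*$ be the Banach space on which $\|\cdot\|_*$ is finite.

Suppose that $E$ is a linear space with $D\subset E\subset L$. Call a non-empty set $Z\subset E$ {\em thick} if for every non-empty relatively open $V\subset Z$, finite-dimensional space $G\subset E$ and sequence $(v_k)\in\prod_kN_k$, there are $c\in V$ and $\e>0$ such that $V$ contains
\begin{itemize}
\item a neighborhood of $c$ in $G+\IR c$, and
\item the segments $c+[-\e,\e]v_k$ for all sufficiently large $k$.
\end{itemize}
This section is devoted to the proof of

\begin{lemma}\label{few}
There is an $F_\sigma$ linear subspace $E$ of $L$, containing $D$, with the following property. For every map $\mu:E\times E\times(0,1)\to E$ there are thick sets $Z_1,Z_2\subset E$, a non-empty open interval $J$ and a finite-dimensional space $F\subset E$ such that
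$$\mu(x,y,t)\in\IR x+\IR y+F\quad\text{for all }(x,y,t)\in Z_1\times Z_2\times J.$$
\end{lemma}

\subsection*{The parameter space}
Cook \cite{Co} constructed a non-degenerate metric continuum $M$ such that every map of a subcontinuum of $M$ into $M$ is constant or the inclusion. In particular, $M$ contains no arc. Choose pairwise disjoint non-degenerate subcontinua $M_s\subset M$, indexed by the finite sequences $s\in\w^{<\w}$. Choose points $o_s\in M_s$ and dense sequences $(q_{s,k})_{k\in\w}$ of distinct points of $M_s\setminus\{o_s\}$. Writing $sk$ for concatenation, consider the compactum
$$\Gamma=\Big\{x\in\prod_sM_s:\ x_{sk}\ne o_{sk}\Rightarrow x_s=q_{s,k}\text{ for all }s,k\Big\}.$$
The support $\{s:x_s\ne o_s\}$ of a point is an initial segment of a branch of $\w^{<\w}$. All points with $x_s\ne o_s$ have the same coordinates $x_t$ for $t\not\supseteq s$. Let $\Gamma_s$ be the set of points of $\Gamma$ with these coordinates; it has non-empty interior.

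Points with finite support are dense in $\Gamma$ and in each $\Gamma_s$. Every non-empty open set contains some $\Gamma_s$. Indeed, if $s$ is the last element of the support of $x$ (or $s=\emptyset$ for empty support), then $\Gamma_{sk}$ is close to $x$ when $k$ is large and $q_{s,k}$ is close to $x_s$.

Let $(s_n)_{n\ge1}$ list each finite sequence infinitely often. The points supported on the infinite branches in $s_n\{2n,2n+1\}^\w$ form a Cantor set in $\Gamma_{s_n}$, and these Cantor sets are pairwise disjoint. Delete a countable dense subset from each of them. Let $\Lambda$ be what remains of $\Gamma$, and $K_n$ what remains of the $n$th Cantor set. Then $K_n$ is closed in $\Lambda$ and homeomorphic to $\w^\w$. The spaces $\Lambda$ and $\Lambda_0=\Lambda\setminus\bigcup_nK_n$ are Polish and contain all points with finite support. Fix a complete metric $d$ on $\Lambda$.

A {\em box} is a non-empty product of two open subsets of $\Lambda_0$ and three open subintervals of $(0,1)$.

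\begin{claim}\label{rigid}
Each map $\phi$ from a box to $\Gamma$ is, on some smaller box, constant or equal to one of the first two projections.
\end{claim}

\begin{proof}
Restrict the first two variables $x,y$ to $\Gamma_s\cap\Lambda_0$ and $\Gamma_{s'}\cap\Lambda_0$ with $s,s'$ incomparable. The coordinates $\phi_r$ of $\phi$ do not depend on the real variables, since $M$ has no arcs.

The finitely supported points of $\Gamma_s$ form a union of copies of the continua $M_t$, $t\supseteq s$. On the copy of $M_t$ only $x_t$ varies, and this copy meets the copy of each $M_{tk}$. For fixed $y$, the map $\phi_r$ is constant on the copy of $M_t$, unless $t=r$ and $\phi_r=x_r$ there. By connectedness and density, $\phi_r(\cdot,y)$ is constant, or $r\supseteq s$ and it equals $x_r$. The same holds in the variable $y$. As no $r$ extends both $s$ and $s'$, each $\phi_r$ is a constant, or $x_r$ with $r\supseteq s$, or $y_r$ with $r\supseteq s'$.

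If $\phi_r=x_r$ for all $r\supseteq s$, then $\phi=x$ wherever $x_s\ne o_s$. Otherwise some $\phi_r$ with $r\supseteq s$ is constant. Choose $k$ such that this constant is not $q_{r,k}$. Then $\phi_t=o_t$ for all $t\supseteq rk$, so $\phi$ does not depend on $x\in\Gamma_{rk}$. Repeat the argument for $y$.
\end{proof}

\subsection*{The space $E$}
Let $\Lambda'$ be $\Lambda$ with all the sets $K_n$ declared open. This space is Polish \cite[\S13]{Ke}. Give $N$ and $N_k$ the discrete topology. For each $n$ choose a continuous surjection
$$K_n\to(\Lambda'\sqcup N)^n\times\prod_{k\ge n}N_k,\qquad\theta\mapsto(\sigma_k(\theta))_{k\in\w}.$$
Let $\Sigma_n$ be the set of $\tau\in\ell_1$ with $\|\tau\|_1\le1$ that have at most one non-zero coordinate $\tau(k)$ with $k\ge n$. Choose a sequence $(\theta_{n,j},\tau_{n,j})_{j\in\w}$ in $K_n\times\Sigma_n$ that clusters at every point of this space.

For each $n$, inductively choose pairwise disjoint non-empty open sets $B_{n,j}\subset\Lambda$, $j\in\w$, such that $B_{n,j}$ lies in the $2^{-j}$-ball about $\theta_{n,j}$ and its closure misses $K_n$. This family is locally finite in $\Lambda\setminus K_n$. Let $\beta_{n,j}:\Lambda\to[0,1]$ be a map that vanishes outside $B_{n,j}$ and equals $1$ at some point of $\Lambda_0$.

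For $k\ge1$ take a countable locally finite partition of unity on $\Lambda$ with supports of diameter less than $2^{-k}$. The square roots of its members define a map $\gamma_k$ from $\Lambda$ to the unit sphere of $\ell_2$ such that
$$\gamma_k(\lambda)\perp\gamma_k(\lambda')\quad\text{if }d(\lambda,\lambda')\ge2^{-k}.$$
The map $\gamma=(2^{-k}\gamma_k)_{k\ge1}:\Lambda\to H\subset L$ is continuous, and $\|\gamma(\lambda)\|_*=1$.

Put $\iota(v)=v$ for $v\in N$, and define $\iota$ on $\Lambda$ by the equation
\begin{equation}\label{iota}
\begin{gathered}
\iota(\lambda)=\gamma(\lambda)+\sum_{n\ge1}3^{-n}\sum_{j\in\w}\beta_{n,j}(\lambda)\,w(\theta_{n,j},\tau_{n,j}),\\
\text{where }w(\theta,\tau)=\sum_k\tau(k)\,\iota(\sigma_k(\theta)).
\end{gathered}
\end{equation}
Its right-hand side is a $\frac12$-contraction of the space of all bounded functions $\iota:\Lambda\to L_*$, so it has a unique bounded solution. We set
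$$E=\spa\iota(\Lambda)+D.$$

The series over $n$ converges uniformly in $L_*$. Its $n$th term vanishes on $K_n$ and is $\|\cdot\|_*$-continuous on $\Lambda\setminus K_n$. Hence $\iota-\gamma:\Lambda'\to L_*$ is continuous. It follows that $\iota:\Lambda'\to L$ and $w:K_n\times\Sigma_n\to L$ are continuous, and that $\iota:\Lambda\to L$ is continuous at the points of $\Lambda_0$.

Put $E_\lambda=\IR\iota(\lambda)$ for $\lambda\in\Lambda_0$, and $E_\theta=\spa\{\iota(\theta),\iota(\sigma_k(\theta)):k<n\}$ for $\theta\in K_n$.

\begin{claim}\label{cluster}
If $\lambda^i\to\lambda$ in $\Lambda$, then a subsequence of $(\iota(\lambda^i))$ converges in the norm $|\cdot|$ to a point of $E_\lambda+D$.
\end{claim}

\begin{proof}
We may assume that $\lambda\in K_n$. Only the $n$th term of \eqref{iota} can be discontinuous at $\lambda$. Passing to a subsequence, either this term vanishes at all $\lambda^i$, or $\lambda^i\in B_{n,j_i}$ with $j_i\to\infty$. In the second case $\theta_{n,j_i}\to\lambda$. We may assume that the numbers $\beta_{n,j_i}(\lambda^i)$ converge and that the first $n$ summands of $w(\theta_{n,j_i},\tau_{n,j_i})$ converge to points of $E_\lambda$. What is left is $t_i\sigma_{k_i}(\theta_{n,j_i})$ with $|t_i|\le1$ and $k_i\ge n$. Along a subsequence, either $k_i$ is constant and this vector converges to a point of $D$, or $k_i\to\infty$ and it tends to zero in $|\cdot|$.
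\end{proof}

\begin{claim}\label{pieces}
$E$ is a countable union of closed subsets $Q$ of $L$, each carrying finitely many maps $\pi_i:Q\to\Lambda$ such that $y\in\sum_iE_{\pi_i(y)}+D$ for all $y\in Q$.
\end{claim}

\begin{proof}
Write $D$ as a countable union of finite-dimensional spaces. For one such space $G$ and $m\ge0$, consider the parameters $p=((\lambda_i),(a_i),g)\in(\Lambda')^m\times\IR^m\times G$ with distinct $\lambda_i$ and non-zero $a_i$. Put
$$y(p)=\sum_ia_i\iota(\lambda_i)+g=\sum_ia_i\gamma(\lambda_i)+\rho(p).$$
The remainder $\rho$ is continuous into $L_*$. So each parameter has a neighborhood $O$, on which $a_i$ and $g$ are bounded, and numbers $\alpha,r>0$ such that for all $p,p'\in O$
$$|a_i|\ge2\alpha,\qquad\|\rho(p)-\rho(p')\|_*\le\alpha,\qquad d(\lambda_i,\lambda_j')\ge r\quad(i\ne j).$$
By the Lindel\"of property, countably many sets $y(O)$ cover $E$.

Suppose that $p,p'\in O$, $2^{-k}\le r$ and $d(\lambda_i,\lambda_i')\ge2^{-k}$. Take the inner product of the $k$th block of $y(p)-y(p')$ in $H$ with $\gamma_k(\lambda_i)$. By orthogonality it differs from $2^{-k}a_i$ by at most $2^{-k}\alpha$. Hence $\|y(p)-y(p')\|\ge2^{-k}\alpha$. Thus $y(p)\mapsto\lambda_i$ is a well-defined uniformly continuous map $y(O)\to(\Lambda,d)$. It extends to a map $\pi_i$ on the closure $Q$ of $y(O)$ in $L$. Claim~\ref{cluster} and the boundedness of $a_i$ and $g$ give $y\in\sum_iE_{\pi_i(y)}+D$ for $y\in Q$. In particular, $Q\subset E$.
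\end{proof}

\begin{claim}\label{thick}
If $U\subset\Lambda_0$ and $I\subset(0,1)$ are non-empty and open, then $Z=I\cdot\overline{\iota(U)}$ is thick, where the closure is taken in $E$.
\end{claim}

\begin{proof}
Every non-empty open subset of $Z$ contains a set of the same form, so it suffices to consider $V=Z$. Write $U=O\cap\Lambda_0$ with $O$ open in $\Lambda$. Given $G$ and $(v_k)$, choose $n$ such that $K_n\subset O$ and $G$ lies in the span of $n$ vectors from $\iota(\Lambda\sqcup N)$. There is $\theta\in K_n$ such that these vectors are $\iota(\sigma_k(\theta))$, $k<n$, and $\sigma_k(\theta)=v_k$ for $k\ge n$.

For $\tau\in\Sigma_n$, take a subsequence with $(\theta_{n,j},\tau_{n,j})\to(\theta,\tau)$, and evaluate \eqref{iota} at points of $\Lambda_0$ where $\beta_{n,j}=1$. In the limit we get
$$\iota(\theta)+3^{-n}w(\theta,\tau)\in\overline{\iota(U)}.$$
Hence $c=a\iota(\theta)$ and $\e=3^{-n}a$ have the required properties for any $a\in I$.
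\end{proof}

\begin{proof}[Proof of Lemma~\ref{few}]
The space $E$ is $F_\sigma$ by Claim~\ref{pieces}. Given $\mu$, consider the map
$$g(\lambda,\lambda',a,b,t)=\mu(a\iota(\lambda),b\iota(\lambda'),t)$$
on the Polish space $\Lambda_0^2\times(0,1)^3$. By the Baire theorem, it sends some box into one of the sets $Q$. By Claim~\ref{rigid}, on a smaller box each $\pi_ig$ equals $\lambda$, $\lambda'$ or a constant. There $g$ takes values in $\IR\iota(\lambda)+\IR\iota(\lambda')+D'$ for a fixed space $D'\subset E$ of countable linear dimension.

A second application of the Baire theorem gives a box $U\times U'\times I\times I'\times J$, a number $l$ and a compact ball $B$ of a finite-dimensional space $F\subset D'$ such that
$$\mu(ax,by,t)\in[-l,l]x+[-l,l]y+B$$
for $x\in\iota(U)$, $y\in\iota(U')$ and $(a,b,t)\in I\times I'\times J$. This condition is closed in $(x,y)$. So we can take $Z_1=I\cdot\overline{\iota(U)}$ and $Z_2=I'\cdot\overline{\iota(U')}$, which are thick by Claim~\ref{thick}.
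\end{proof}

\section{Proof of Theorem~\ref{ex}}

Let $E$ be given by Lemma~\ref{few} for $X_0=X\times\ell_2$. The space $L$ is isomorphic to $X_0$, which gives the ``if'' part of (1).

To prove (2), let $f:E\times\IR\to E$ be a map, and apply Lemma~\ref{few} to $\mu(x,y,t)=f(x,t)$. Fix $y\in Z_2$. By thickness, $Z_1$ contains a non-empty open subset $\Delta$ of a finite-dimensional space $G\supset F+\IR y$. Then $f(\Delta\times J)\subset G$, so $f$ is not injective by invariance of domain.

It remains to consider a homeomorphism $h$ of $E$ onto a convex subset $C$ of a Fr\'echet space $Y$. Identify $C$ with $C\times\{1\}\subset\hat Y=Y\times\IR$. Apply Lemma~\ref{few} to
$$\mu(x,y,t)=h^{-1}\big((1-t)h(x)+th(y)\big),$$
obtaining $Z_1,Z_2,J,F$, and put $n=\dim F$. Below, the letter $G$ always denotes a finite-dimensional space with $F\subset G\subset E$. Put $S(G)=\spa h(Z_1\cap G)$.

\begin{claim}\label{dim}
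$\dim S(G)\le\dim G+1$. If $Z_1$ contains a non-empty open subset $\Delta$ of $G$, then equality holds, and $h(\Delta)$ is open in $S(G)\cap(Y\times\{1\})$.
\end{claim}

\begin{proof}
Let $x_1,\dots,x_k\in Z_1\cap G$ have linearly independent images. The set $Z_2$ contains a non-empty open subset of some $G'\supset G$ with $\dim G'>k$. For dimensional reasons, this open set has a point $y$ with $h(y)\notin\spa\{h(x_i):i\le k\}$. Let $O\subset Z_2$ be an open neighborhood of $y$ in $G+\IR y$, and fix $t_0\in J$.

The set $\mu(\{x_i\}\times O\times J)$ lies in $G+\IR y$, and $\mu(x_i,\cdot,t_0)$ is an open embedding of $O$ into this space. Hence, for $(y',t)$ in a neighborhood of $O\times\{t_0\}$ in $O\times J$, there is $y''\in O$ with $\mu(x_i,y',t)=\mu(x_i,y'',t_0)$. This means that
$$h(y'')=(1-r)h(x_i)+rh(y'),\qquad r=t/t_0.$$
Applying this for $i=1,\dots,k$ in turn, we get
$$r_1\cdots r_kh(y)+\sum_i(1-r_i)r_{i+1}\cdots r_kh(x_i)\in h(O)$$
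for all $(r_i)$ near $(1,\dots,1)$. This expression is injective in $(r_i)$, so $k\le\dim O\le\dim G+1$. The second assertion follows by invariance of domain.
\end{proof}

We shall use the local fundamental theorem of projective geometry \cite[Theorem~3]{Sh}: a continuous injection of a connected open subset of $\IR P^k$, $k\ge2$, into $\IR P^k$ that preserves collinearity is induced by a linear isomorphism.

\begin{claim}\label{linear}
There are a space $F'\subset\hat Y$ of dimension $n+1$, with quotient map $q:\hat Y\to\hat Y/F'$, and a linear operator $T:E\to\hat Y/F'$, not assumed continuous, such that $\ker T=F$ and $qh(x)\in\IR Tx$ for all $x\in Z_1$.
\end{claim}

\begin{proof}
Call $G$ {\em large} if $\dim G/F\ge3$ and $Z_1\cap G$ has non-empty interior in $G$. By thickness, the large spaces form a directed family with union $E$. Fix a large $G$ and a non-empty open $\Delta\subset G\setminus F$ such that $\Delta\subset Z_1$ and $h(\Delta)$ is convex. If $G_1\subset G$ meets $\Delta$, then by Claim~\ref{dim} the set $h(\Delta\cap G_1)$ is clopen in the convex set $h(\Delta)\cap S(G_1)$. Hence
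\begin{equation}\label{inc}
x\in G_1\iff h(x)\in S(G_1)\qquad(x\in\Delta).
\end{equation}
For $x\in\Delta$ the space $S_x=S(F+\IR x)$ has dimension $n+2$. If $x_1,\dots,x_k\in\Delta$ are independent modulo $F$, then Claim~\ref{dim} and \eqref{inc} give, by induction,
\begin{equation}\label{sum}
\sum_iS_{x_i}=S\Big(F+\sum_i\IR x_i\Big),\qquad\dim\sum_iS_{x_i}=n+k+1.
\end{equation}

Fix $x_1,x_2\in\Delta$ independent modulo $F$, and put $F'=S_{x_1}\cap S_{x_2}$. Take a non-empty convex open set $\Delta_0\subset\Delta$ missing $F+\IR x_1+\IR x_2$. For $z\in\Delta_0$ the spaces $F'$, $S_z\cap S_{x_1}$, $S_z\cap S_{x_2}$ and $S_z\cap(S_{x_1}+S_{x_2})$ have dimension $n+1$ by \eqref{sum}, so they coincide. Since $h(z)\notin F'$ by \eqref{inc}, we get $S_z=F'\oplus\IR h(z)$.

Thus $[z]\mapsto[qh(z)]$ is a well-defined map from a connected open subset of the projective space of $G/F$ to that of $S(G)/F'$, which has the same dimension. It is injective by \eqref{inc} and preserves collinearity by \eqref{sum}. So it is induced by a linear operator $T_G:G\to S(G)/F'$ with kernel $F$.

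Let $x\in Z_1\cap G$ and $z\in\Delta_0$. The space $F+\IR x+\IR z$ is spanned by points of $\Delta_0$, so \eqref{sum} gives $qh(x)\in\IR T_Gx+\IR T_Gz$. Varying $z$ and using $\dim G/F\ge3$, we obtain $qh(x)\in\IR T_Gx$.

Now let $G^*\supset G$ be large, with corresponding $F^*$, $q^*$ and $T_{G^*}$. By the preceding paragraph, $S_z\subset(q^*)^{-1}(\IR T_{G^*}z)$ for $z\in\Delta_0$. Both sides have dimension $n+2$, so they are equal. Hence $F^*\subset\bigcap_{z\in\Delta_0}S_z=F'$, that is, $F^*=F'$. Moreover, $T_{G^*}z$ is parallel to $T_Gz$ on the open set $\Delta_0$. So $T_{G^*}|G$ is a non-zero multiple of $T_G$. After normalization on one fixed large space, the operators $T_G$ for the large spaces containing it agree and define $T$.
\end{proof}

\begin{claim}\label{seq}
For every $(v_k)\in\prod_kN_k$ the sequence $(Tv_k)$ is bounded. If $Tv_k\to0$, then $\liminf\|v_k\|=0$.
\end{claim}

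\begin{proof}
The relatively open set $V=\{x\in Z_1:qh(x)\ne0\}$ is non-empty. Apply thickness to $V$, $F$ and $(v_k)$ to obtain $c$ and $\e$, and discard finitely many $k$. Multiplying $T$ by a scalar, assume that $Tc=qh(c)$. Choose a continuous functional $\ell$ with $\ell Tc=1$. Decrease $\e$ so that $\frac12\le\ell qh\le2$ on the closed $\e$-ball about $c$. For $x=c+tv_k$ with $|t|\le\e$, Claim~\ref{linear} gives
\begin{equation}\label{proj}
\ell Tx=1+t\ell Tv_k\ne0,\qquad Tc+tTv_k=(1+t\ell Tv_k)\frac{qh(x)}{\ell qh(x)}.
\end{equation}
The first relation implies $|\ell Tv_k|\le1/\e$. Any continuous seminorm of $qh$ is bounded near $c$. So the second relation, with a small fixed $t>0$, shows that $(Tv_k)$ is bounded in that seminorm.

Suppose that $Tv_k\to0$. By Claims~\ref{dim} and \ref{linear}, $S(F+\IR c)=F'+\IR h(c)$, and $h(c)$ has a compact neighborhood $O$ in this space with $O\cap(Y\times\{1\})\subset C$. Let $\Pi$ be a continuous linear projection of $\hat Y$ onto $F'+\IR h(c)$. Fix $t\in(0,\e]$ so small that $\Pi h(c+tv_k)\in O$ for all $k$. By \eqref{proj}, $(\id-\Pi)h(c+tv_k)\to0$. Hence a subsequence of $(h(c+tv_k))$ converges to a point of $O\cap(Y\times\{1\})\subset C$. Since $h$ is a homeomorphism, the corresponding subsequence of $(v_k)$ converges in norm. Its limit is $0$ because $|v_k|\to0$.
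\end{proof}

The set $T(N)$ is bounded. Otherwise there would be $u_k\in N$ with $(2^{-k}Tu_k)$ unbounded, contradicting Claim~\ref{seq} for $v_k=2^{-k}u_k\in N_k$. The convex hull of $N$ contains the open unit ball of $D$. So $T|D$ is continuous and extends to a continuous operator $\bar T:X_0\to\hat Y/F'$.

This operator is an isomorphic embedding on some closed subspace of finite codimension. If not, we could find $x_k\in\bigcap_{i\le k+1}\ker f_i$ with $\|x_k\|=\frac34$ and $\bar Tx_k\to0$. Then $|x_k|<2^{-k}$. Approximating $x_k$ by points of $N$, we would get $v_k\in N_k$ with $\|v_k\|\ge\frac12$ and $Tv_k\to0$, contrary to Claim~\ref{seq}.

In a locally convex space, closed subspaces of the same finite codimension are isomorphic. So every closed subspace of finite codimension in $X_0=X\times\ell_2$ is isomorphic to $X_0$. Likewise, as $F'\ne0$, the space $\hat Y/F'$ is isomorphic to a subspace of $Y$. Thus $X\times\ell_2$ embeds isomorphically into $Y$. \qed

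\section{Open Problems}

The spheres in Lemma~\ref{local} come from a single Kadec norm. This is why Theorem~\ref{SU} is restricted to separable normed spaces.

\begin{problem}
Is every infinite-dimensional locally convex linear metric space strongly universal for its $Z$-sets?
\end{problem}

By Banakh's example \cite{Ba99}, an incomplete Borel pre-Hilbert space need not be a $Z_\sigma$-space. Theorem~\ref{SU} applies to such spaces, but Theorem~\ref{class} does not.

\begin{problem}
Let $E,E'$ be separable Borel normed spaces, neither of which is a $Z_\sigma$-space. If each is homeomorphic to a closed subset of the other, are they homeomorphic?
\end{problem}

\end{document}
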